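\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\begin{abstract}
Buckmaster, De~Lellis and Sz\'ekelyhidi ({\it arXiv:1302.2815}), building on work of Isett,
proved that every smooth positive function of time is the kinetic energy of a periodic solution
of the 3D incompressible Euler equations which is H\"older continuous with any given exponent
below $1/5$.

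We give a short, elementary and self-contained proof of their theorem. The perturbations are
localized Mikado flows with constant amplitudes, each translated rigidly along one particle
trajectory. The argument needs no mollification, no nonlocal inverse of the divergence and no
commutator estimates. The energy is prescribed by an exact identity, and the pressure of the
resulting solutions is identically zero.
\end{abstract}

\title[Dissipative Euler flows without pressure]
{Rigidly moving microstructure and dissipative Euler flows without pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

Let $\T^3=\R^3/\Z^3$. The purpose of this note is to prove the following statement by
elementary means.

\begin{theorem}\label{t:main}
Let $e:[0,1]\to\R$ be smooth and positive and let $0<\vartheta<\frac15$. Then there exists
$v\in C^\vartheta(\T^3\times[0,1],\R^3)$ which, together with the pressure $p\equiv0$, is a
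distributional solution of the incompressible Euler equations
\begin{equation}\label{e:Euler}
\partial_tv+\div(v\otimes v)+\nabla p=0,\qquad \div v=0,
\end{equation}
and which satisfies
\begin{equation}\label{e:energy}
\int_{\T^3}|v|^2(x,t)\,dx=e(t)\qquad\text{for all }t\in[0,1].
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{BDS}, which has the same conclusions for $v$ and provides a
pressure in $C^{2\vartheta}$. The period used there is $2\pi$. One passes to it by replacing $v$
with $2\pi\, v(\frac{x}{2\pi},t)$, which multiplies the energy by $(2\pi)^5$.

The interest of such solutions goes back to Onsager \cite{Onsager}, who predicted that $1/3$ is
the H\"older threshold for the conservation of energy. Conservation above this threshold was
established in \cite{Eyink,CET}. Below it, De~Lellis and Sz\'ekelyhidi constructed solutions with
prescribed energy, first in $C^0$ \cite{DS3} and then for exponents below $1/10$ \cite{DS4}.
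Isett \cite{Isett} obtained nonconservative solutions for exponents below $1/5$. A shorter
argument, which also prescribes the energy, was given in \cite{BDS}, and a joint account appeared
in \cite{BDIS}. The full range below $1/3$ was reached in \cite{IsettOnsager}, and with prescribed
energy in \cite{BDSV}. These last two proofs keep most of the analytic apparatus of the earlier
ones and add a gluing procedure based on the local existence theory for \eqref{e:Euler}.
We do not go beyond $1/5$ here. Our point is that this exponent can be reached with very little of
that apparatus.

\subsection{The Euler--Reynolds system and the iteration scheme}
As in \cite{DS3}, we approximate $v$ by smooth solutions of a relaxed system. We use it in the form
\begin{equation}\label{e:ER}
\partial_tv+\div(v\otimes v+R)=0,\qquad\div v=0\qquad\text{on }\T^3\times[0,1],
\end{equation}
where the Reynolds stress $R$ is symmetric and positive definite, and there is no pressure.

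To measure $R$ we fix the six directions
\[
\Xi=\{(1,\pm1,0),\ (1,0,\pm1),\ (0,1,\pm1)\}.
\]
The matrices $\xi\otimes\xi$, $\xi\in\Xi$, form a basis of the symmetric $3\times3$ matrices:
the differences within the three pairs span the off-diagonal matrices, and the sums span the
diagonal ones. Moreover they add up to $4\,\Id$. Hence there are linear functionals $c_\xi$ with
\begin{equation}\label{e:basis}
R=\sum_{\xi\in\Xi}c_\xi(R)\,\xi\otimes\xi,\qquad c_\xi(\Id)=\tfrac14 .
\end{equation}
Throughout, $|\cdot|$ is the Euclidean norm of a vector or tensor, $\|\cdot\|_0$ is the supremum
norm, and $\nabla$, $\div$, $\Delta$ act on the space variables. The spaces $C^1$ and
$C^\vartheta$ refer to space and time jointly.

\begin{definition}\label{d:size}
Fix $K\geq3$. A smooth solution $(v,R)$ of \eqref{e:ER} has \emph{size} $(U,\lambda)$ if
$\lambda$ and $U\lambda$ are positive integers and
\begin{gather}
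U^2\leq c_\xi(R)\leq KU^2\qquad\text{everywhere, for all }\xi\in\Xi,\label{e:H0}\\
\|\nabla v\|_0\leq U\lambda,\qquad\|\nabla R\|_0\leq U^2\lambda,\qquad
\|(\partial_t+v\cdot\nabla)R\|_0\leq U^3\lambda.\label{e:H1}
\end{gather}
\end{definition}

Thus $U$ is a velocity, $\lambda^{-1}$ is a length, and \eqref{e:H1} is what dimensional analysis
suggests. The idea of carrying a bound on the material derivative of $R$ through the iteration
is due to Isett \cite{Isett}.

One step of the scheme divides $U$ by a large number $N$, so it must cancel $R$ up to a relative
error $\eps\sim N^{-2}$. We cover space by balls of radius about $\eps/\lambda$ and let each ball
follow the trajectory of its center for a short time. On such a moving ball $v$ is independent
of $x$ up to $\eps U$, and $R$ is constant up to $\eps U^2$. In each ball we place waves whose
wavelength is smaller than the radius by another factor $\eps$. Their gradient is of order
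$U\eps^{-2}\lambda\sim(U/N)\,N^5\lambda$. The new size is therefore roughly $(U/N,N^5\lambda)$,
and this is the origin of the exponent $1/5$.

\subsection{Simplifications}
Several ingredients are borrowed. Our waves are the Mikado flows of Daneri and Sz\'ekelyhidi
\cite{DaSz}, who noted that they are pressureless and who also work with perturbations preserving
$\int(v\otimes v+R)\,dx$. Waves localized near trajectories, and the resulting exponential growth
of the frequencies, come from Isett and Oh \cite{IO}. Keeping localized Mikado flows apart by
choosing a shift in each space-time cell is an idea of De~Lellis and Kwon \cite{DK}, where the
set $\Xi$ appears as well; a related placement of pipes by counting is used in \cite{BMNV}.
Localizing waves by means of potentials for the underlying linear system goes back, for the Euler
equations, to \cite{DS1}.

The contribution of this note is to combine these ideas in a way that removes most of the
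estimates in \cite{BDS,BDIS,IO,BDSV}.
\begin{itemize}
\item[(a)] A wave depends on $(v,R)$ only through one trajectory of $v$, one value of $R$ and a
constant shift. It is translated and never deformed. No derivatives are lost, so we need neither
mollification nor bounds on higher derivatives of $v$, $R$ or the flow.
\item[(b)] In its own frame each wave solves a linear system with constant coefficients exactly,
with an explicit stress. This replaces the operator $\div^{-1}$ and the Schauder, stationary phase
and commutator estimates which accompany it. The bound on the material derivative of the new
stress follows from the product rule.
\item[(c)] The trace of the stress is never moved into the pressure, and $v\otimes v+R$ changes
only by terms of mean zero. Thus there are no estimates on the pressure or on the energy.
\end{itemize}
The price is one counting argument, Lemma \ref{l:shifts}. Apart from calculus we use only the
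flow of a smooth vector field, Gronwall's inequality, interpolation between $C^0$ and $C^1$, and
the solvability of the Poisson equation on $\T^3$ for six fixed smooth data.

\subsection{The iteration proposition and the proof of Theorem \ref{t:main}}

\begin{proposition}\label{p:iterate}
For every $K\geq3$ there is an integer $L\geq2$ with the following property. If $(v,R)$ has size
$(U,\lambda)$ and $N\geq2$ is an integer, then there is a solution $(\bar v,\bar R)$ of
\eqref{e:ER} of size $(\bar U,\bar\lambda):=(U/N,\,L^3N^5\lambda)$ such that
\begin{gather}
\|\bar v-v\|_0\leq LU,\label{e:increment}\\
\int_{\T^3}(\bar v\otimes\bar v+\bar R)\,dx=\int_{\T^3}(v\otimes v+R)\,dx
\qquad\text{for all }t\in[0,1].\label{e:conserved}
\end{gather}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
The pair $v_0=0$, $R_0=\frac13e(t)\Id$ solves \eqref{e:ER}, and $c_\xi(R_0)=e/12$. Choose a
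rational $U_0>0$ and $K\geq3$ with $U_0^2\leq e/12\leq KU_0^2$. Then choose a positive integer
$\lambda_0$ such that $U_0\lambda_0$ is an integer and $\|\partial_tR_0\|_0\leq U_0^3\lambda_0$.
Now $(v_0,R_0)$ has size $(U_0,\lambda_0)$. Let $L$ be given by Proposition \ref{p:iterate}.
Since $5\vartheta<1$, we can fix an integer $N\geq2$ with
\[
\kappa:=N^{-1}(L^3N^5)^\vartheta<1 .
\]
Iterating the proposition gives solutions $(v_q,R_q)$ of size $(U_q,\lambda_q)$, where
$U_q=N^{-q}U_0$ and $\lambda_q=(L^3N^5)^q\lambda_0$, with $\|v_{q+1}-v_q\|_0\leq LU_q$.

In particular the $v_q$ are uniformly bounded. From \eqref{e:H1} and
$\partial_tv_q=-v_q\cdot\nabla v_q-\div R_q$ we get $\|v_q\|_{C^1}\leq CU_q\lambda_q$, where in
this proof $C$ denotes constants independent of $q$. Hence
$\|v_{q+1}-v_q\|_{C^1}\leq CU_q\lambda_{q+1}$ and, by interpolation,
\[
\|v_{q+1}-v_q\|_{C^\vartheta}\leq CU_q\lambda_{q+1}^\vartheta\leq C\kappa^q .
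\]
So $v_q$ converges in $C^\vartheta(\T^3\times[0,1])$ to some $v$, while $R_q\to0$ uniformly by
\eqref{e:H0}. In the limit \eqref{e:ER} becomes \eqref{e:Euler} with $p\equiv0$, and
\eqref{e:conserved} gives $\int_{\T^3}v\otimes v\,dx=\frac13e(t)\Id$. The trace of this identity
is \eqref{e:energy}.
\end{proof}

\subsection{Plan of the paper}
The remaining sections prove Proposition \ref{p:iterate}. Section \ref{s:prelim} constructs a
single wave, with no reference to $(v,R)$. Section \ref{s:step} assembles $(\bar v,\bar R)$ from
copies of it. The perturbation and the new stress are estimated in Sections \ref{s:perturbation}
and \ref{s:stress}, and $L$ is chosen in Section \ref{s:conclusion}. From now on $C$ denotes
constants which depend \emph{only on $K$}, and in particular not on $L$, $N$, $U$ or $\lambda$.

\section{Preliminaries}\label{s:prelim}

\subsection{Profiles and cut-offs}
Set $\sigma=10^{-7}$ and $\partial_\xi=\xi\cdot\nabla$. For each $\xi\in\Xi$ we fix
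$F_\xi,G_\xi\in C^\infty(\T^3)$ such that $F_\xi$ is supported within distance $\sigma$ of the
family of lines $\R\xi+\Z^3$ and
\begin{equation}\label{e:FG}
\partial_\xi F_\xi=\partial_\xi G_\xi=0,\qquad(\Delta F_\xi)^2-\Delta G_\xi=1 .
\end{equation}
To find them, take a smooth $h\geq0$, $h\not\equiv0$, supported in the ball
$B_\sigma(0)\subset\T^3$, and let $F_\xi(y)=\int_0^1h(y+r\xi)\,dr$. This function is not constant,
hence not harmonic, so after multiplying $h$ by a constant we have
$\int_{\T^3}(\Delta F_\xi)^2=1$. We can then solve $\Delta G_\xi=(\Delta F_\xi)^2-1$ by Fourier
series. Finally $\partial_\xi G_\xi$ is harmonic with mean zero, so it vanishes.

We also fix $\zeta\in C_c^\infty((-1,1))$ with $\sum_{n\in\Z}\zeta^2(\cdot-n)=1$, and put
\[
\varphi(y)=\zeta(y_1)\zeta(y_2)\zeta(y_3),\qquad
\chi(y,s)=\varphi(y)\,\zeta(s/\sigma)\qquad\text{for }(y,s)\in\R^3\times\R.
\]
Then $\sum_{n\in\Z^3}\varphi^2(\cdot-n)=1$, and $\chi$ is supported in $\{|y|<2,\ |s|<\sigma\}$.

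\subsection{The building block}

\begin{lemma}\label{l:block}
Let $\xi\in\Xi$, $0\leq a\leq\sqrt K$, $z\in\R^3$ and $0<\eps\leq1$, and set
$\chi^\eps(y,s)=\chi(\eps y,\eps s)$. There are a smooth vector field $W$ and a smooth symmetric
matrix field $M$ on $\R^3\times\R$, both supported in the support of $\chi^\eps$, such that
\begin{itemize}
\item[(i)] $\partial_sW+\div M=0$ and $\div W=0$;
\item[(ii)] $\int_{\R^3}W\,dy=0$ and $\int_{\R^3}M\,dy=0$ for every $s$;
\item[(iii)] $W(y,s)=0$ unless $\dist(y-z,\R\xi+\Z^3)\leq\sigma$;
\item[(iv)] $\|W\|_{C^1}\leq C$ and
$\|W\otimes W-M-(a\chi^\eps)^2\,\xi\otimes\xi\|_{C^1}\leq C\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
For scalar functions $f$ and $g$ define
\begin{align*}
\mathcal Vf&=\xi\,\Delta f-\nabla\partial_\xi f,\\
\mathcal Tf&=\xi\otimes\nabla f+\nabla f\otimes\xi-2\,\partial_\xi f\,\Id,\\
\mathcal Sg&=\xi\otimes\xi\,\Delta g-\xi\otimes\nabla\partial_\xi g
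-\nabla\partial_\xi g\otimes\xi+\partial_\xi^2g\,\Id .
\end{align*}
(The last one is a stress function of Airy type, as in linear elasticity.) Differentiating, we find
\[
\div\mathcal Vf=0,\qquad\div\mathcal Tf=\mathcal Vf,\qquad\div\mathcal Sg=0 .
\]
Take $f=a\chi^\eps F_\xi(y-z)$ and $g=(a\chi^\eps)^2G_\xi(y-z)$, and set
\[
W=\mathcal Vf,\qquad M=\mathcal Sg-\mathcal T\partial_sf .
\]
The three identities give (i). Every term of $W$ and $M$ is a space derivative of a compactly
supported function, which gives (ii). The claims on the supports, including (iii), are inherited
from $f$ and $g$.

For (iv), expand $W$ and $M$ by the Leibniz rule. The derivatives of $\chi^\eps$ of orders one to
three are bounded by $C\eps$. Hence each term in which $\chi^\eps$ is differentiated has $C^1$ norm
at most $C\eps$. Since $\partial_\xi$ and $\partial_s$ annihilate $F_\xi$ and $G_\xi$, the only
other terms are
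\[
a\chi^\eps\,\Delta F_\xi(y-z)\,\xi\quad\text{in }W,\qquad
(a\chi^\eps)^2\,\Delta G_\xi(y-z)\,\xi\otimes\xi\quad\text{in }M.
\]
Thus (iv) follows from the second identity in \eqref{e:FG}.
\end{proof}

\section{The inductive step}\label{s:step}

Let $(v,R)$ have size $(U,\lambda)$. We regard $v$ and $R$ as $\Z^3$-periodic maps on
$\R^3\times[0,1]$.

\subsection{The parameters}
Given integers $L,N\geq2$, set
\begin{equation}\label{e:parameters}
\eps=\frac1{LN^2},\qquad\ell=\frac\eps\lambda,\qquad\tau=\frac{\sigma\ell}U,\qquad
\mu=\frac1{\eps\ell}=\frac\lambda{\eps^2}.
\end{equation}
Here $\ell$ and $\tau$ are the length and time scales of the cells, and $\mu$ is the frequency of
the waves. Note that $\ell\leq\frac18$, and that $1/\ell$ and $1/\tau$ are integers.

\subsection{Trajectories and cells}
A \emph{trajectory} is a solution $X:[0,1]\to\R^3$ of $X'=v(X,t)$. If $d$ is the difference of two
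trajectories, then $|d'|\leq U\lambda|d|$. Since $U\lambda\tau=\sigma\eps$, Gronwall's inequality
yields
\begin{equation}\label{e:rigid}
|d(t)-d(t_*)|\leq(e^{2\sigma\eps}-1)|d(t_*)|\leq4\sigma\eps\,|d(t_*)|
\qquad\text{if }|t-t_*|\leq2\tau .
\end{equation}

A \emph{node} is a point $\alpha=(x_\alpha,t_\alpha)$ of $\ell\Z^3\times(\tau\Z\cap[0,1])$. Let
$X_\alpha$ be the trajectory with $X_\alpha(t_\alpha)=x_\alpha$ and let
$u_\alpha(t)=v(X_\alpha(t),t)$ be its velocity. To $\alpha$ we attach a \emph{cell}, moving
coordinates and a cut-off:
\begin{align*}
Q_\alpha&=\{(x,t)\in\R^3\times[0,1]:\ |x-X_\alpha(t)|<2\ell,\ |t-t_\alpha|<\tau\},\\
\Phi_\alpha(x,t)&=\bigl(\mu(x-X_\alpha(t)),\ U\mu(t-t_\alpha)\bigr),\\
\chi_\alpha(x,t)&=\chi^\eps(\Phi_\alpha(x,t))
=\varphi\Bigl(\frac{x-X_\alpha(t)}\ell\Bigr)\,\zeta\Bigl(\frac{t-t_\alpha}\tau\Bigr).
\end{align*}
The function $\chi_\alpha$ is supported in $Q_\alpha$. For any smooth $h=h(y,s)$ the chain rule gives
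\begin{equation}\label{e:chain}
\nabla(h\circ\Phi_\alpha)=\mu\,(\nabla h)\circ\Phi_\alpha,\qquad
(\partial_t+u_\alpha\cdot\nabla)(h\circ\Phi_\alpha)=U\mu\,(\partial_sh)\circ\Phi_\alpha .
\end{equation}

\begin{lemma}\label{l:overlap}
Each cell meets at most $3000$ cells, itself included.
\end{lemma}

\begin{proof}
Fix $\alpha$ and let $(x,t_*)\in Q_\alpha\cap Q_\beta$. Then $|t_\beta-t_\alpha|<2\tau$, which
leaves at most three values of $t_\beta$. Also $|X_\alpha(t_*)-X_\beta(t_*)|<4\ell$, so
$|X_\alpha(t_\beta)-x_\beta|<5\ell$ by \eqref{e:rigid}. For each $t_\beta$ this leaves at most
$10^3$ values of $x_\beta$.
\end{proof}

\subsection{The waves}
We aim to cancel the part
\[
R^*:=R-8\bar U^2\,\Id
\]
of the stress, where $\bar U=U/N$. By \eqref{e:basis}, \eqref{e:H0} and $N\geq2$, the coefficients
$c_\xi(R^*)=c_\xi(R)-2\bar U^2$ lie in $[0,KU^2]$.

The waves are indexed by pairs $j=(\alpha,\xi)$ of a node and a direction. We write
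$\xi_j,X_j,u_j,Q_j,\Phi_j,\chi_j$ for $\xi,X_\alpha,u_\alpha,Q_\alpha,\Phi_\alpha,\chi_\alpha$.
Define the numbers $a_j\in[0,\sqrt K]$ by $U^2a_j^2=c_\xi(R^*(\alpha))$. By \eqref{e:basis},
\begin{equation}\label{e:amplitudes}
\sum_j(Ua_j\chi_j)^2\,\xi_j\otimes\xi_j=\sum_\alpha\chi_\alpha^2\,R^*(\alpha).
\end{equation}
Given a \emph{shift} $z_j\in[0,1]^3$, let $(W,M)$ be the pair constructed in Lemma \ref{l:block}
from $\xi_j,a_j,z_j,\eps$, and put
\[
w_j=U\,W\circ\Phi_j,\qquad M_j=U^2\,M\circ\Phi_j .
\]
Both are supported in $Q_j$. By \eqref{e:chain} and Lemma \ref{l:block}(i) we have $\div w_j=0$
and $(\partial_t+u_j\cdot\nabla)w_j+\div M_j=0$. As $u_j$ does not depend on $x$, this can be
written as
\begin{equation}\label{e:linear}
\partial_tw_j+\div(u_j\otimes w_j+w_j\otimes u_j+M_j)=0,\qquad\div w_j=0 .
\end{equation}

\subsection{Choice of the shifts}
The group $\Z^3$ acts on the indices by translating $x_\alpha$, with finitely many orbits. We use
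the same shift for all indices in an orbit. Since $v$ and $R$ are periodic, the pairs $(w_j,M_j)$
in an orbit are then the integer translates of one of them, and they share the same $u_j$.

The next lemma rests on the fact that, during their common lifetime, two neighboring cells move
relative to each other by only a small fraction of the wavelength $1/\mu$.

\begin{lemma}\label{l:shifts}
The shifts can be chosen so that at each point of $\R^3\times[0,1]$ at most one $w_j$ is nonzero.
\end{lemma}

\begin{proof}
We treat the orbits one after another. Let $j$ represent the current orbit. The cells in this
orbit are pairwise disjoint because $4\ell<1$. By periodicity it is enough to choose $z_j$ so that
$|w_j||w_k|\equiv0$ for each $k$ which belongs to an earlier orbit and has
$Q_j\cap Q_k\neq\emptyset$. By Lemma \ref{l:overlap} there are at most $18000$ such $k$.

Fix one of them, and a point $(x_*,t_*)\in Q_j\cap Q_k$. Then $d=X_j-X_k$ satisfies
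$|d(t_*)|<4\ell$. Fix also $m\in\Z^3\setminus\{0\}$ orthogonal to $\xi_j$ and $\xi_k$ with
$|m|\leq2$: take $\xi_j\times\xi_k$ if the directions differ, and a coordinate vector otherwise.

Suppose that $w_j$ and $w_k$ are both nonzero at $(x,t)$. By Lemma \ref{l:block}(iii), the numbers
\[
m\cdot\bigl(\mu(x-X_j(t))-z_j\bigr)\qquad\text{and}\qquad m\cdot\bigl(\mu(x-X_k(t))-z_k\bigr)
\]
are within $2\sigma$ of $\Z$. So their difference $m\cdot(z_j-z_k+\mu d(t))$ is within $4\sigma$
of $\Z$. Moreover $|t-t_*|<2\tau$, and \eqref{e:rigid} gives
$\mu|d(t)-d(t_*)|\leq16\sigma\eps\ell\mu=16\sigma$. Therefore
\[
\dist\bigl(m\cdot(z_j-z_k+\mu d(t_*)),\,\Z\bigr)\leq36\sigma .
\]
This condition no longer involves $(x,t)$. As $m$ is a nonzero integer vector, the set of
$z_j\in[0,1]^3$ satisfying it has measure $72\sigma$. Since $18000\cdot72\,\sigma<1$, some $z_j$
lies in none of these sets.
\end{proof}

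\subsection{The velocity $\bar v$ and the Reynolds stress $\bar R$}
With these shifts, set $w=\sum_jw_j$ and $\bar v=v+w$, and define $\bar R$ by
\begin{equation}\label{e:defR}
\bar v\otimes\bar v+\bar R=v\otimes v+R+\sum_j(u_j\otimes w_j+w_j\otimes u_j+M_j).
\end{equation}
The sums are locally finite and periodic, so $\bar v$ and $\bar R$ are smooth on $\T^3\times[0,1]$,
and $\bar R$ is symmetric. By \eqref{e:linear} the pair $(\bar v,\bar R)$ solves \eqref{e:ER}.
The contribution of one orbit to the integral of \eqref{e:defR} over $\T^3$ equals the integral of
a single summand over $\R^3$, which is zero by Lemma \ref{l:block}(ii). This proves
\eqref{e:conserved}.

By Lemma \ref{l:shifts} we have $w\otimes w=\sum_jw_j\otimes w_j$. Inserting this in
\eqref{e:defR} and using \eqref{e:amplitudes}, we obtain
\begin{equation}\label{e:split}
\bar R=8\bar U^2\,\Id+E,\qquad E=E^1+E^2+E^3+E^4,
\end{equation}
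where
\begin{align*}
E^1&=-\sum_j\bigl(w_j\otimes w_j-M_j-(Ua_j\chi_j)^2\,\xi_j\otimes\xi_j\bigr),\\
E^2&=-\sum_j\bigl((v-u_j)\otimes w_j+w_j\otimes(v-u_j)\bigr),\\
E^3&=\sum_\alpha\chi_\alpha^2\,\bigl(R-R(\alpha)\bigr),\\
E^4&=\Bigl(1-\sum_\alpha\chi_\alpha^2\Bigr)R^* .
\end{align*}

\section{Estimates on the perturbation}\label{s:perturbation}

Let $D_t=\partial_t+v\cdot\nabla$. In order to treat a function and its first derivatives at once,
we write $f=\OO(B)$ on a set if
\[
|f|+\frac{|\nabla f|}\mu+\frac{|D_tf|}{U\mu}\leq CB
\]
at every point of that set. By the product rule, $\OO(B)\,\OO(B')=\OO(BB')$.

\begin{lemma}\label{l:frozen}
On $Q_\alpha$ we have $v-u_\alpha=\OO(\eps U)$ and $R-R(\alpha)=\OO(\eps U^2)$.
\end{lemma}

\begin{proof}
Let $(x,t)\in Q_\alpha$. Join $x$ to $X_\alpha(t)$ by a segment and, in the case of $R$, continue
along the trajectory to $\alpha$. Then \eqref{e:H1} gives
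\[
|v-u_\alpha|\leq2\ell\,U\lambda=2\eps U,\qquad
|R-R(\alpha)|\leq2\ell\,U^2\lambda+\tau\,U^3\lambda\leq3\eps U^2 .
\]
Since $\lambda=\eps^2\mu$, the required bounds on $\nabla v$, $\nabla R$ and $D_tR$ are contained in
\eqref{e:H1}. Finally, \eqref{e:ER} says that $D_tv=-\div R$, and so
$D_tu_\alpha=u_\alpha'(t)=-(\div R)(X_\alpha(t),t)$. Hence
$|D_t(v-u_\alpha)|\leq CU^2\lambda=C\eps^2U\cdot U\mu$.
\end{proof}

\begin{lemma}\label{l:waves}
For every $j$ we have $w_j=\OO(U)$, $\chi_j=\OO(1)$ and
\[
w_j\otimes w_j-M_j-(Ua_j\chi_j)^2\,\xi_j\otimes\xi_j=\OO(\eps U^2).
\]
Moreover $w=\OO(U)$.
\end{lemma}

\begin{proof}
Write $D_t=(\partial_t+u_\alpha\cdot\nabla)+(v-u_\alpha)\cdot\nabla$, and recall that
$|v-u_\alpha|\leq2U$ on $Q_\alpha$. Then \eqref{e:chain} shows that, for any smooth $h$,
\begin{equation}\label{e:transfer}
\frac{|\nabla(h\circ\Phi_\alpha)|}\mu+\frac{|D_t(h\circ\Phi_\alpha)|}{U\mu}
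\leq3\|\nabla h\|_0+\|\partial_sh\|_0\qquad\text{on }Q_\alpha .
\end{equation}
In particular $h\circ\Phi_\alpha=\OO(\|h\|_{C^1})$ on $Q_\alpha$. We apply this to $\chi^\eps$ and
to the two fields in Lemma \ref{l:block}(iv), whose compositions with $\Phi_j$ are supported in
$Q_j$. This proves the first three claims, and the last one follows by Lemma \ref{l:overlap}.
\end{proof}

\section{Estimates on the Reynolds stress}\label{s:stress}

Because the cells move independently, the functions $\chi_\alpha^2$ do not form an exact partition
of unity. The defect is of the same order as the other errors.

\begin{lemma}\label{l:partition}
On $\R^3\times[0,1]$ we have $1-\sum_\alpha\chi_\alpha^2=\OO(\eps)$.
\end{lemma}

\begin{proof}
The first derivatives of $(\chi^\eps)^2$ are bounded by $C\eps$. So the bounds on the derivatives
follow from \eqref{e:transfer} and Lemma \ref{l:overlap}.

To bound the value at $(x,t)$, let $Y$ be the trajectory with $Y(t)=x$ and put
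$d_\alpha=Y-X_\alpha$. Then
\[
\sum_\alpha\chi_\alpha^2(x,t)=\sum_{n=0}^{1/\tau}\zeta^2\Bigl(\frac t\tau-n\Bigr)S_n(t),
\qquad\text{where }S_n(r)=\sum_{\alpha:\,t_\alpha=n\tau}\varphi^2\Bigl(\frac{d_\alpha(r)}\ell\Bigr).
\]
The weights $\zeta^2(t/\tau-n)$ add up to $1$, because $t\in[0,1]$ and $1/\tau$ is an integer. It
therefore suffices to show that $|S_n(t)-1|\leq C\eps$ when $|t-n\tau|<\tau$.

For the nodes in $S_n$ we have $d_\alpha(n\tau)=Y(n\tau)-x_\alpha$, where $x_\alpha$ runs through
$\ell\Z^3$. Hence $S_n(n\tau)=1$. If $\alpha$ contributes to $S_n(t)$ or to $S_n(n\tau)$, then
$|d_\alpha|<2\ell$ at one of these two times, and so $|d_\alpha(n\tau)|<3\ell$ by \eqref{e:rigid}.
There are at most $6^3$ such nodes. For each of them \eqref{e:rigid} gives
$|d_\alpha(t)-d_\alpha(n\tau)|\leq\eps\ell$. As $\varphi^2$ is Lipschitz, we conclude that
$|S_n(t)-S_n(n\tau)|\leq C\eps$.
\end{proof}

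\begin{proposition}\label{p:E}
The error in \eqref{e:split} satisfies $E=\OO(\eps U^2)$.
\end{proposition}

\begin{proof}
Each summand of $E^1$, $E^2$ and $E^3$ is supported in its cell. By Lemmas \ref{l:frozen} and
\ref{l:waves}, these summands are respectively
\[
\OO(\eps U^2),\qquad\OO(\eps U)\,\OO(U),\qquad\OO(1)\,\OO(\eps U^2).
\]
By Lemma \ref{l:overlap} the three sums are $\OO(\eps U^2)$. Finally $R^*=\OO(U^2)$ by
\eqref{e:H0}, \eqref{e:H1} and $\lambda\leq\mu$, so Lemma \ref{l:partition} gives
$E^4=\OO(\eps U^2)$.
\end{proof}

\section{Conclusion of the proof}\label{s:conclusion}

\begin{proof}[Proof of Proposition \ref{p:iterate}]
We have seen that $(\bar v,\bar R)$ solves \eqref{e:ER} and satisfies \eqref{e:conserved}. By
\eqref{e:split},
\[
c_\xi(\bar R)=2\bar U^2+c_\xi(E),\qquad\nabla\bar R=\nabla E,\qquad
(\partial_t+\bar v\cdot\nabla)\bar R=D_tE+w\cdot\nabla E .
\]
Hence Lemma \ref{l:waves} and Proposition \ref{p:E} provide a constant $C_0\geq1$, depending only
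on $K$, such that for all $\xi\in\Xi$
\begin{gather}
\|w\|_0+\frac{\|\nabla w\|_0}\mu\leq C_0U,\label{e:final_w}\\
\|c_\xi(\bar R)-2\bar U^2\|_0+\frac{\|\nabla\bar R\|_0}\mu
+\frac{\|(\partial_t+\bar v\cdot\nabla)\bar R\|_0}{U\mu}
\leq C_0\,\eps U^2=\frac{C_0}L\,\bar U^2 .\label{e:final_R}
\end{gather}
Fix an integer $L\geq C_0+1$. Then \eqref{e:final_w} gives \eqref{e:increment}, and
\eqref{e:final_R} gives
\[
\bar U^2\leq c_\xi(\bar R)\leq3\bar U^2\leq K\bar U^2 .
\]
By \eqref{e:parameters} we have $\mu=L^2N^4\lambda$. Thus $\bar\lambda=LN\mu$ and
$\bar U\bar\lambda=LU\mu=L^3N^4\,U\lambda$, and both are integers. Using \eqref{e:final_w} and
\eqref{e:final_R} once more,
\begin{align*}
\|\nabla\bar v\|_0&\leq U\lambda+C_0U\mu\leq LU\mu=\bar U\bar\lambda,\\
\|\nabla\bar R\|_0&\leq\bar U^2\mu\leq\bar U^2\bar\lambda,\\
\|(\partial_t+\bar v\cdot\nabla)\bar R\|_0&\leq\bar U^2\,U\mu\leq\bar U^3\bar\lambda .
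\end{align*}
Therefore $(\bar v,\bar R)$ has size $(\bar U,\bar\lambda)$.
\end{proof}

\end{document}
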